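\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}

\title{The min-max principle and limiting eigenvectors of spiked Wigner
and sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~Capitaine determined the limiting projections of the outlier
eigenvectors of deformed Wigner matrices and of sample covariance
matrices onto the eigenspaces of the spikes. We give a short proof of her
theorem in its full generality. Like the original proof, it starts from
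the previously known location of the outliers. All the remaining analysis
is replaced by one deterministic inequality, which follows in a few lines
from the Courant--Fischer formula.
\end{abstract}

\section{Introduction}

A few isolated eigenvalues of a population covariance matrix, called
spikes, can create eigenvalues of the sample covariance matrix outside the
limiting spectrum, called outliers. J.~Baik, G.~Ben Arous and
S.~P\'ech\'e \cite{BBP} found the threshold at which this happens for
complex Gaussian samples, and J.~Baik and J.~Silverstein \cite{BaikSil}
obtained the almost sure limits for general entries. R.~Rao Nadakuditi and
J.~Silverstein \cite{RaoSil} and Z.~D.~Bai and J.~Yao \cite{BaiYao} then
allowed the rest of the population spectrum to have a general limiting
distribution.

The additive model, in which a deterministic Hermitian matrix is added to
a Wigner matrix, has a parallel history. Perturbations of finite rank were
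studied by S.~P\'ech\'e \cite{Peche} and by M.~Capitaine,
C.~Donati-Martin and D.~F\'eral \cite{CDF}. General spiked perturbations
were treated by the last three authors and M.~F\'evrier \cite{CDFF}. In
both models there is an explicit function $\rho$ such that a spike
$\theta$ with $\rho'(\theta)>0$ creates outliers converging to
$\rho(\theta)$.

The eigenvectors of these outliers were described, for perturbations of
finite rank, by D.~Paul \cite{Paul} and by F.~Benaych-Georges and R.~Rao
Nadakuditi \cite{BGN}. The general theorem is due to M.~Capitaine
\cite{Cap}. The squared norm of the projection of such an eigenvector onto
the eigenspace of $\theta$ tends almost surely to $\rho'(\theta)$ in the
additive model and to $\theta\rho'(\theta)/\rho(\theta)$ in the
multiplicative one, and its projections onto the eigenspaces of the other
spikes tend to zero. Her proof takes the location of the outliers as
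known. It goes on with concentration inequalities, estimates on entries of
the resolvent for each model, a study of the subordination functions on
the real axis and a residue computation. A further argument handles
multiple spikes. N.~Noiry \cite{Noiry} later gave a shorter derivation
from the spectral measure in the direction of a spike. It takes the
resolvent estimates from A.~Knowles and J.~Yin \cite{KY}, and yields
convergence in probability of the sum of the squared projections over a
cluster of outliers.

Our proof uses no resolvent. We move one spike and read the projection off
the displacement of the outlier. This idea is not new. In fixed dimension
it is the Hellmann--Feynman formula, whose multiplicative form is used for
a simple top outlier by M.~E.~A.~Seddik \cite[Appendix D]{Seddik}. What
has to be justified is the exchange of the derivative with the large $N$
limit. For the largest eigenvalue of an additive model, convexity does
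this. In the work closest to ours, A.~Bandeira, G.~Cipolloni,
D.~Schr\"oder and R.~van Handel \cite[Theorem 2.9]{BCSV} obtain the
projection of the top eigenvector of a low rank additive deformation in
this way.

The theorem of \cite{Cap} covers every outlier, including those in inner
gaps of the spectrum, and there convexity fails. It also covers
multiplicative deformations. We add two observations. First, an eigenvalue
with a gap above it is convex up to a quadratic error which does not
depend on the dimension. Second, by Sylvester's law of inertia, a
multiplicative displacement of a spike acts on a given eigenvalue exactly
as an additive one does. A single computation then treats both models,
both assertions of the theorem and all multiplicities.

The only probabilistic input is the location of the outliers, recalled as
Theorem~\ref{location}. This earlier result concerns eigenvalues alone,
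and we do not reprove it. It is also the starting point of \cite{Cap},
where it is applied to displaced spikes as well (see Section~5 there). No
result proved in \cite{Cap} is used.

Section~\ref{models} describes the two models and Section~\ref{free} the
function $\rho$. In Section~\ref{main} we state the theorem and the
deterministic inequality. The first is deduced from the second in
Section~\ref{reduction}, and the inequality is proved in
Section~\ref{proofineq}. The Appendix records the quoted results and their
sources.

\section{Models and Notations}\label{models}

We work under the hypotheses of \cite{Cap}. The law $\mu$ on $\R$ is
centered, has variance $\sigma^2$ and satisfies a Poincar\'e inequality,
that is, $\mathrm{Var}_\mu(f)\le C\int|f'|^2d\mu$ for some constant $C$
and all $\mathcal{C}^1$ functions $f$ with $f,f'\in L^2(\mu)$. The matrix
$A_N$ is deterministic, Hermitian and of size $N$.
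\begin{itemize}
\item \emph{Deformed Wigner matrices:} $M_N^W=N^{-1/2}W_N+A_N$. Here $\mu$
is symmetric, $W_N$ is Hermitian, and the variables $(W_N)_{ii}$,
$\sqrt2\,\Re(W_N)_{ij}$, $\sqrt2\,\Im(W_N)_{ij}$ ($i<j$) are independent
with law $\mu$.
\item \emph{Sample covariance matrices:}
$M_N^S=p^{-1}A_N^{1/2}B_NB_N^*A_N^{1/2}$. Here $A_N\ge0$, $\sigma=1$,
$B_N$ has size $N\times p$ with $N/p\to c>0$, and the variables
$\sqrt2\,\Re(B_N)_{ij}$, $\sqrt2\,\Im(B_N)_{ij}$ are independent with law
$\mu$.
\end{itemize}

\noindent\textbf{Assumption A.} The empirical spectral measure $\mu_{A_N}$
converges weakly to a compactly supported probability measure $\nu$. There
is a fixed set $\Theta=\{\theta_1>\dots>\theta_J\}$ of \emph{spikes},
disjoint from $\supp\nu$, such that $\theta_j$ is an eigenvalue of $A_N$
with fixed multiplicity $k_j$. The largest distance from the other
eigenvalues of $A_N$ to $\supp\nu$ tends to zero. In the sample covariance
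model the spikes are positive.

\medskip
\noindent Our notations are as follows.
\begin{itemize}
\item[-] $\lambda_1(M)\ge\dots\ge\lambda_N(M)$ are the eigenvalues of a
Hermitian matrix $M$. We set $\lambda_0(M)=+\infty$ and
$\lambda_{N+1}(M)=-\infty$.
\item[-] $\|\cdot\|$ is the Euclidean norm of a vector or the operator
norm of a matrix.
\item[-] $P_l$ is the orthogonal projection onto $\Ker(\theta_lI-A_N)$.
\item[-] $n_{j-1}$ is the number of eigenvalues of $A_N$ greater than
$\theta_j$. Like $P_l$, it may depend on $N$.
\end{itemize}

\section{Free convolution}\label{free}

The limiting spectral distributions of $M_N^W$ and $M_N^S$ are the free
additive convolution of $\nu$ with a semicircular law and the free
multiplicative convolution of $\nu$ with a Marchenko--Pastur law. The
results of \cite{Cap} are expressed through two functions $H$ and $\cZ$,
obtained by inverting the corresponding subordination functions. We only
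need their explicit expressions.

\subsection{The additive case}
For $u\in\R\setminus\supp\nu$, let $\rho(u)=H(u)$, where
\[
H(u)=u+\sigma^2\int\frac{d\nu(x)}{u-x},\qquad
H'(u)=1-\sigma^2\int\frac{d\nu(x)}{(u-x)^2}.
\]

\subsection{The multiplicative case}
Let $\cZ(v)=\frac1v+c\int\frac{x}{1-xv}\,d\nu(x)$. For
$u\in(0,\infty)\setminus\supp\nu$, let $\rho(u)=\cZ(1/u)$, so that
\[
\rho(u)=u+cu\int\frac{x\,d\nu(x)}{u-x},\qquad
\rho'(u)=-\frac{\cZ'(1/u)}{u^2}=1-c\int\frac{x^2\,d\nu(x)}{(u-x)^2}.
\]
Since $\nu$ is carried by $[0,\infty)$, we have
$\rho(u)-u\rho'(u)=cu^2\int x(u-x)^{-2}d\nu(x)\ge0$. Hence
\begin{equation}\label{positive}
\rho'(u)>0\quad\Longrightarrow\quad\rho(u)>0 .
\end{equation}

\section{Main results}\label{main}

In either model, let $\cO$ be the open set on which $\rho$ is defined and
$\rho'>0$, and let $\Theta_o=\Theta\cap\cO$. The following table lets us
treat the two models together.
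\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}\hline
M_N & M_N^W & M_N^S\\ \hline
\rho(u) & H(u) & \cZ(1/u)\\ \hline
\tau(u),\ u\in\cO & \rho'(u) & u\rho'(u)/\rho(u)\\ \hline
\end{array}
\]

We first recall the location of the outliers. Detailed references are
given in Section~\ref{sources}.

\begin{theorem}[\cite{BaiYao,CDFF,RaoSil}]\label{location}
Suppose that Assumption A holds and let $\theta_j\in\Theta_o$. There is
$\gamma>0$ such that, almost surely,
\begin{itemize}
\item[(a)] $\lambda_{n_{j-1}+q}(M_N)\to\rho(\theta_j)$ for
$1\le q\le k_j$;
\item[(b)] $\lambda_{n_{j-1}}(M_N)\ge\rho(\theta_j)+2\gamma$ for all large
$N$.
\end{itemize}
\end{theorem}

The statement that we prove is Theorem 4.2 of \cite{Cap}.

\begin{theorem}\label{vectors}
Suppose that Assumption A holds and let $\theta_j\in\Theta_o$. For each
$N$, let $\xi_N$ be any unit eigenvector of $M_N$ for any of the
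eigenvalues $\lambda_{n_{j-1}+q}(M_N)$, $1\le q\le k_j$. Then, almost
surely, as $N\to\infty$,
\begin{itemize}
\item[(i)] $\|P_j\xi_N\|^2\to\tau(\theta_j)$;
\item[(ii)] $\|P_l\xi_N\|\to0$ for every
$\theta_l\in\Theta\setminus\{\theta_j\}$.
\end{itemize}
Explicitly, $\tau(\theta_j)=H'(\theta_j)$ for $M_N^W$, while for $M_N^S$
\[
\tau(\theta_j)=-\frac{\cZ'(1/\theta_j)}{\theta_j\,\cZ(1/\theta_j)}
=\frac{1-c\int x^2(\theta_j-x)^{-2}\,d\nu(x)}
      {1+c\int x(\theta_j-x)^{-1}\,d\nu(x)}.
\]
\end{theorem}

\noindent\textbf{Example.} In the additive model with $\nu=\delta_0$, we
have $\rho(\theta)=\theta+\sigma^2/\theta$, and
$\tau(\theta)=1-\sigma^2/\theta^2$ for $|\theta|>\sigma$. In the
multiplicative model with $\nu=\delta_1$, we have
$\rho(\theta)=\theta+c\theta/(\theta-1)$, and for $|\theta-1|>\sqrt c$ we
find the formula of \cite{Paul},
$\tau(\theta)=\frac{1-c/(\theta-1)^2}{1+c/(\theta-1)}$.

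\medskip
Theorem~\ref{vectors} will follow from the next inequality, in which
nothing is random and no eigenvalue is assumed to be simple.

\begin{proposition}\label{ineq}
Let $M$ be a Hermitian matrix of size $N$, let $\xi$ be a unit vector with
$M\xi=\ell\xi$, and let $P$ be an orthogonal projection. Suppose that
$\lambda_n(M)\ge\ell+\gamma$ for some $0\le n<N$ and $\gamma>0$. Then
\begin{equation}\label{key}
z\ \ge\ \ell+s\|P\xi\|^2-\frac{s^2}{\gamma}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(1)] $z=\lambda_{n+1}(M+sP)$, where $s$ is any real number;
\item[(2)] $z=\lambda_{n+1}(TMT)$ and $s=az$, where $a<1$ and
$T=(I-aP)^{-1/2}$.
\end{itemize}
\end{proposition}

\section{Reduction of Theorem \ref{vectors} to Proposition \ref{ineq}}
\label{reduction}

Fix $\theta_l\in\Theta$, possibly equal to $\theta_j$. Write $n=n_{j-1}$
and $w_N=\|P_l\xi_N\|^2$, and let $\ell_N$ be the eigenvalue of $\xi_N$.
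Assertions (i) and (ii) say that $w_N\to\delta_{jl}\,\tau(\theta_j)$
almost surely, where $\delta_{jl}$ is the Kronecker symbol.

\medskip
\noindent\emph{Moving the spike $\theta_l$.} Choose $\eta>0$ such that
$[\theta_j-\eta,\theta_j+\eta]\subset\cO$ and such that
$[\theta_l-\eta,\theta_l+\eta]$ contains no other spike and no point of
$\supp\nu$. In the sample covariance model, take also $\eta<\theta_l$. For
$|t|<\eta$, let $M_N(t)$ be the matrix obtained by replacing $A_N$ with
\[
A_N(t)=A_N+tP_l
\]
and keeping the same $W_N$ or $B_N$. This changes the eigenvalue
$\theta_l$ of $A_N$ into $\theta_l+t$ and leaves the others in place. So
$A_N(t)$ satisfies Assumption A with the same $\nu$, hence with the same
$\rho$ and $\cO$. For large $N$ the moving spike crosses no other
eigenvalue, and the ranks $n+1,\dots,n+k_j$ in the spectrum of $A_N(t)$
are those of the spike $\theta_j+\delta_{jl}t\in\cO$. By
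Theorem~\ref{location}(a), almost surely,
\begin{equation}\label{limit}
z_N(t):=\lambda_{n+1}(M_N(t))\longrightarrow
z(t):=\rho(\theta_j+\delta_{jl}t).
\end{equation}
From now on we fix an outcome in the event of probability one on which
\eqref{limit} holds for all rational $t\in(-\eta,\eta)$ and on which (a)
and (b) hold for $M_N$. Then $\ell_N\to z(0)$, and
$\lambda_n(M_N)\ge\ell_N+\gamma$ for all large $N$.

\medskip
\noindent\emph{Applying the inequality.} In the Wigner model,
$M_N(t)=M_N+tP_l$. In the sample covariance model, put
$a=t/(\theta_l+t)<1$ and $T=(I-aP_l)^{-1/2}$. The matrix $T$ acts as
$\sqrt{(\theta_l+t)/\theta_l}$ on the range of $P_l$ and as the identity
on its kernel. Thus $A_N(t)^{1/2}=TA_N^{1/2}=A_N^{1/2}T$, and
$M_N(t)=TM_NT$. In both models Proposition~\ref{ineq} gives, for all large
$N$,
\begin{equation}\label{finite}
z_N(t)\ \ge\ \ell_N+s_N(t)\,w_N-\frac{s_N(t)^2}{\gamma},
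\end{equation}
where $s_N(t)=t$ for $M_N^W$ and $s_N(t)=t\,z_N(t)/(\theta_l+t)$ for
$M_N^S$.

\medskip
\noindent\emph{Passing to the limit.} Put $s(t)=t$ for $M_N^W$ and
$s(t)=t\,z(t)/(\theta_l+t)$ for $M_N^S$. Let $w$ be any limit point of the
sequence $w_N\in[0,1]$. Along a subsequence on which $w_N\to w$,
\eqref{limit} and \eqref{finite} yield
\[
\varphi(t):=z(t)-z(0)-s(t)\,w+\frac{s(t)^2}{\gamma}\ \ge\ 0
\]
for all rational $t\in(-\eta,\eta)$, and so, by continuity, on the whole
interval. The function $\varphi$ is differentiable and $\varphi(0)=0$.
Therefore $\varphi'(0)=0$, which reads
\[
s'(0)\,w=z'(0)=\delta_{jl}\,\rho'(\theta_j).
\]
For $M_N^W$ we have $s'(0)=1$. For $M_N^S$ we have
$s'(0)=\rho(\theta_j)/\theta_l$, which is positive by \eqref{positive}. In
both cases $w=\delta_{jl}\,\tau(\theta_j)$. The bounded sequence $(w_N)$
has no other limit point, so it converges to this value. \hfill$\Box$

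\begin{remark}
The law of the entries was used only through Theorem~\ref{location}.
Consider any other additive or multiplicative model for which that theorem
holds with some differentiable function $\rho$, positive on $\cO$ in the
multiplicative case. Then (i) and (ii) hold for this model, with
$\tau(u)=\rho'(u)$ or $\tau(u)=u\rho'(u)/\rho(u)$ respectively. For
instance, in the sample covariance model it is enough that the $B_N$ be
the upper left corners of an infinite array of i.i.d.\ real or complex
variables with mean zero, variance one and a finite fourth moment, which
is the setting of \cite{BaiSil99}.
\end{remark}

\section{Proof of Proposition \ref{ineq}}\label{proofineq}

\noindent\emph{Case (1).} Let $E$ be the span of $n$ orthonormal
eigenvectors of $M$ for the eigenvalues
$\lambda_1(M),\dots,\lambda_n(M)$, with $E=\{0\}$ if $n=0$. These
eigenvalues are at least $\ell+\gamma$, so $\xi$ is orthogonal to $E$, and
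$V=\C\xi\oplus E$ has dimension $n+1$. Let $x=\alpha\xi+y$, with $y\in E$,
be a unit vector of $V$. Then
\[
x^*Mx=\ell|\alpha|^2+y^*My\ \ge\ \ell+\gamma\|y\|^2 .
\]
Put $w=\|P\xi\|^2\in[0,1]$ and $Q=P-wI$. Since $\xi^*Q\xi=0$ and
$\|Q\|\le1$,
\[
|x^*Px-w|=|x^*Qx|=|x^*Qy+\alpha\,y^*Q\xi|\ \le\ 2\|y\| .
\]
It follows that
\[
x^*(M+sP)x\ \ge\ \ell+sw+\gamma\|y\|^2-2|s|\,\|y\|
\ \ge\ \ell+sw-\frac{s^2}{\gamma}.
\]
This holds for every unit vector of $V$, so the Courant--Fischer formula
gives \eqref{key}.

\medskip
\noindent\emph{Case (2).} Since $T^{-2}=I-aP$ and $s=az$,
\[
TMT-zI=T\,(M+sP-zI)\,T .
\]
The $(n+1)$-th eigenvalue of the left side is zero. By Sylvester's law of
inertia, so is the $(n+1)$-th eigenvalue of $M+sP-zI$. Thus
$z=\lambda_{n+1}(M+sP)$, and case (1) applies. \hfill$\Box$

\begin{remark}
When $n=0$ we may let $\gamma\to\infty$, and case (1) becomes the tangent
inequality for the convex function $s\mapsto\lambda_1(M+sP)$. When
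$n\ge1$ the quadratic term cannot be dropped. Indeed, if
$M=\mathrm{diag}(\gamma,0)$ and $P$ projects onto the line through
$(1,1)$, then $\lambda_2(M+sP)=\frac12(\gamma+s-\sqrt{\gamma^2+s^2})$ is
strictly concave. The first order content of case (1) belongs to the
classical theory of subgradients of eigenvalues; see \cite{HUL,Lewis}. We
need the explicit remainder because it is uniform in $N$.
\end{remark}

\section{Appendix}

\subsection{Tools from linear algebra}

Let $M$ be a Hermitian matrix. The Courant--Fischer formula states that
\[
\lambda_k(M)=\max_{\dim V=k}\ \min_{x\in V,\ \|x\|=1}x^*Mx .
\]
Sylvester's law of inertia states that, for $T$ invertible, $M$ and
$T^*MT$ have the same numbers of positive, zero and negative eigenvalues.
In particular $\lambda_k(M)=0$ if and only if $\lambda_k(T^*MT)=0$. Both
results are in \cite[Chapter 4]{HJ}.

\subsection{Sources of Theorem \ref{location}}\label{sources}

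Theorem~\ref{location} is part of the result recalled in
\cite[Theorem 4.1]{Cap}. Assertion (a) is in \cite[Section 8]{CDFF} for
$M_N^W$ and in \cite[Theorem 4.1]{BaiYao} for $M_N^S$. In these papers it
is read off from the following \emph{exact separation} property, which
gives (b) at the same time.

\begin{quote}
Let $u<v$ with $[u,v]\subset\cO\setminus\Theta$, and let $i_N$ be the
number of eigenvalues of $A_N$ greater than $v$. Then, almost surely, for
all large $N$,
\[
\lambda_{i_N+1}(M_N)\le\rho(u)<\rho(v)\le\lambda_{i_N}(M_N).
\]
\end{quote}

\noindent For small $\varepsilon>0$ and large $N$, the interval
$[\theta_j+\varepsilon,\theta_j+2\varepsilon]$ has $i_N=n_{j-1}$, and the
interval $[\theta_j-2\varepsilon,\theta_j-\varepsilon]$ has
$i_N=n_{j-1}+k_j$. One value of $\varepsilon$ gives (b), and a sequence
$\varepsilon\to0$ gives (a).

For $M_N^W$, exact separation is \cite[Theorem 7.1]{CDFF}, applied to the
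interval $[\rho(u),\rho(v)]$. For $M_N^S$, it is
\cite[Theorem 1.2]{BaiSil99}, applied to the same interval as in the proof
of \cite[Theorem 4.1]{BaiYao}. The matrix $A_N$ is block diagonal in
\cite{BaiYao}, but this plays no role: \cite{BaiSil99} allows any
nonnegative $A_N$, and its conditions on $A_N$ involve only the
eigenvalues.

Finally, \cite{BaiSil99,BaiYao} take all the $B_N$ from one infinite
array. Under the Poincar\'e inequality the joint law of the $B_N$ does not
matter. Indeed, $\lambda_i(M_N^S)^{1/2}$ is a
$(\|A_N\|/p)^{1/2}$-Lipschitz function of the entries of $B_N$, so it
deviates from its mean by more than $\varepsilon$ with probability at most
$K\exp(-\varepsilon\sqrt N/K)$, for a constant $K$
\cite[Section 4.4]{AGZ}. By the Borel--Cantelli lemma, (a) and (b) are
therefore equivalent to statements about these means.

\end{document}
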